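\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bs}{\backslash}
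\newcommand{\inv}{^{-1}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hs}[2]{\left(\frac{#1,\,#2}{k}\right)}

\begin{document}

\title[On nonsimple closed geodesics]{On nonsimple closed geodesics and arithmetic hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the arithmetic hyperbolic $3$-manifolds in which every closed geodesic is simple. Chinburg and Reid showed in 1993 that a nonsimple closed geodesic forces the invariant quaternion algebra to have a Hilbert symbol with a real entry. We prove the converse for every arithmetic manifold, congruence or not. We also show that if there is one nonsimple closed geodesic, then self-intersections are dense in position and direction, and the number of nonsimple closed geodesics grows exponentially. In an appendix, we apply the criterion to trace fields of small degree and to homology spheres.
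\end{abstract}

\maketitle

\section{Introduction}

A closed geodesic in a hyperbolic manifold is \emph{simple} if it does not intersect itself. Every hyperbolic surface of finite area has nonsimple closed geodesics. In dimension three a self-intersection is a coincidence, and Luo and Markovi\'c \cite{LM26} and Han and Yang \cite{HY26} have recently shown that almost all closed geodesics are simple. It is a different matter to decide whether a given $3$-manifold has any nonsimple closed geodesic. An immersed totally geodesic surface provides some, but many manifolds contain no such surface.

In 1993, Chinburg and Reid found an arithmetic obstruction.

\begin{theorem}[\cite{CR93}]\label{th:CR}
Let $M$ be a closed hyperbolic $3$-manifold with invariant trace field $k\subset\C$ and invariant quaternion algebra $B$. If $M$ has a nonsimple closed geodesic, then $B\cong\hs{a}{b}$ for some $a\in k^\times$ and $b\in k^\times\cap\R$.
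\end{theorem}

The terminology is recalled in Section~\ref{sec:prel}. With this obstruction they produced infinitely many commensurability classes of arithmetic manifolds whose closed geodesics are all simple. In the opposite direction, Jones and Reid \cite{JR94} constructed manifolds that have nonsimple closed geodesics but no totally geodesic surfaces, and in \cite{JR97} they studied the intersections of distinct closed geodesics in arithmetic manifolds. These works lead to the following question which, as far as we know, has remained open.

\begin{question}
\textit{Which arithmetic hyperbolic $3$-manifolds have only simple closed geodesics? Is the obstruction of Chinburg and Reid the only one?}
\end{question}

The corresponding problem for arithmetic complex hyperbolic surfaces was recently solved by Douba, McReynolds, Paupert and Vittore \cite{DMPV26}. In that setting nonsimple closed geodesics exist exactly when totally geodesic surfaces do. By \cite{JR94}, the answer for $3$-manifolds must have a different form.

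To answer the Question it is not enough to find one manifold with a nonsimple closed geodesic in each admissible commensurability class, because the self-intersections of any given geodesic disappear in a suitable finite cover. One has to treat all finite covers. Since the congruence subgroup property fails for these lattices \cite{Lub83}, the covers cannot be described by local conditions. Our first result says that the answer is nevertheless local.

\begin{maintheorem}\label{th:A}
Let $M$ be an arithmetic hyperbolic $3$-manifold with invariant trace field $k$ and invariant quaternion algebra $B$, and put $F=k\cap\R$. The following are equivalent.
\begin{enumerate}
\item $M$ has a nonsimple closed geodesic.
\item Every manifold commensurable with $M$ has infinitely many nonsimple closed geodesics.
\item $B\cong\hs{a}{b}$ for some $a\in k^\times$ and $b\in F^\times$.
\item For every finite place $\fp$ of $F$, some element of $F_\fp^\times$ is a nonsquare in $k_\fP$ for all the places $\fP\mid\fp$ at which $B$ ramifies.
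\end{enumerate}
In particular, among arithmetic hyperbolic $3$-manifolds, having only simple closed geodesics is a commensurability invariant.
\end{maintheorem}

The new implication is $(3)\Rightarrow(2)$, and it is proved in Section~\ref{sec:A}. Condition (3) provides a half-turn $y$ and an irrational rotation $\sigma$, with the same axis, in the commensurator of the lattice. In Section~\ref{sec:cosets} we show that for a subgroup $\Pi$ of finite index, however deep, $\sigma$ can be chosen so that the coset $y\sigma\Pi$ contains another half-turn. The common perpendicular to the axes of the two half-turns then projects to a closed geodesic that crosses itself.

Noncongruence subgroups are handled by a lemma on double cosets (Lemma~\ref{lem:double}). It is an analogue of the theorem of Serre, Thompson and Berger \cite{Tho89,Ber94} that Hecke operators for noncongruence subgroups of $\SL_2(\Z)$ factor through the congruence closure. The use of common perpendiculars to obtain closed geodesics in arithmetic $3$-manifolds appears in \cite{JR97}.

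The construction yields many geodesics. If $c\colon\R/\ell\Z\to M$ is a primitive closed geodesic of unit speed, and $c(s)=c(t)$ with $s\neq t$, we call the pair $(c'(s),c'(t))$ a \emph{crossing} of $M$.

\begin{maintheorem}\label{th:B}
Let $M$ be an arithmetic hyperbolic $3$-manifold with at least one nonsimple closed geodesic.
\begin{enumerate}
\item The crossings of $M$ are dense in the space of all pairs of unit tangent vectors of $M$ with a common base point.
\item There is $c_M>0$ such that, for all large $L$, the manifold $M$ has at least $c_Me^{L/2}$ nonsimple closed geodesics of length at most $L$.
\end{enumerate}
\end{maintheorem}

Han and Yang \cite[Thm.~1.2]{HY26} proved that the vectors tangent to nonsimple closed geodesics are dense in the unit tangent bundle of any arithmetic hyperbolic manifold of the first type. Their proof uses totally geodesic surfaces, whose presence in an arithmetic $3$-manifold forces $[k:F]=2$. In dimension three, part (1) strengthens their conclusion and extends it to every arithmetic manifold for which it can hold. Part (2) is of interest when there are no totally geodesic surfaces, and it complements the upper bound $O(e^{(2-\delta)L})$, with $\delta>0$, of \cite[Thm.~1.1]{HY26}. We do not claim that the exponent $1/2$ is optimal. Theorem~\ref{th:B} is proved in Section~\ref{sec:B}.

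The Appendix contains some consequences of condition (4). It always holds if $[k:F]\le3$, if the discriminant of $k/F$ is squarefree, or if $M$ is commensurable with an integral homology sphere (Proposition~\ref{prop:cases}). For example, every finite cover of the Weeks manifold has a dense set of crossings, although it contains no totally geodesic surface. The bound on the degree is sharp (Proposition~\ref{prop:quartic}).

\section{Preliminaries}\label{sec:prel}

\subsection{Hyperbolic 3-manifolds}\label{sec:hyp}
We identify the group of orientation-preserving isometries of $\HH^3$ with $\PGL_2(\C)$. A \emph{hyperbolic $3$-manifold} is a quotient $M=\Gamma\bs\HH^3$, where $\Gamma<\PGL_2(\C)$ is a torsion-free lattice. Closed geodesics are taken to be primitive, and they are counted without orientation.

A geodesic line $X\subset\HH^3$ projects to a closed geodesic if and only if it is the axis of a loxodromic element of $\Gamma$. This closed geodesic is nonsimple if and only if there is $g\in\Gamma$ such that $X$ and $gX$ are distinct and meet. In that case, after orienting $X$, the unit tangent vectors of $X$ and $gX$ at the common point project to a crossing.

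A matrix $x\in\GL_2(\C)$ of trace zero has scalar square and acts as a \emph{half-turn}, that is, a rotation of angle $\pi$. We denote its axis by $A_x$. Two lines $A_x$ and $A_{x'}$ at distance $d>0$ have a unique common perpendicular line. Both half-turns reverse this line, so $x\inv x'$ translates along it by $2d$.

We will need the following special case of a theorem of Parkkonen and Paulin.

\begin{theorem}[\cite{PP17}]\label{th:PP}
Let $\Gamma\bs\HH^3$ be a hyperbolic $3$-manifold, and let $A_1,A_2\subset\HH^3$ be lines that project to closed geodesics. The number of $\Gamma$-orbits of pairs $(A,A')\in\Gamma A_1\times\Gamma A_2$ with $0<\dist(A,A')\le R$ is asymptotic to a positive multiple of $e^{2R}$ as $R\to\infty$.
\end{theorem}

By the prime geodesic theorem \cite{Mar69,GW80}, a hyperbolic $3$-manifold has $O(e^{2R})$ closed geodesics of length at most $R$.

\subsection{Arithmetic hyperbolic 3-manifolds}\label{sec:arith}
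Our reference for this subsection is \cite[Chapters 7 and 8]{MR03}. Let $k\subset\C$ be a nonreal number field with exactly one complex place, and let $B$ be a quaternion algebra over $k$ ramified at all real places. We regard $B$ as a subring of $B\otimes_k\C=M_2(\C)$. A superscript $1$ denotes the elements of reduced norm one, and $\Ram_f(B)$ is the set of finite places at which $B$ ramifies. The valuation ring of a completion $k_\fP$ is denoted by $\fo_\fP$.

The manifold $\Gamma\bs\HH^3$ is \emph{arithmetic} if, up to conjugation, $\Gamma$ is commensurable with the image of $\OO^1$ for an order $\OO$ of such an algebra. In this case $k$ and $B$ are the invariant trace field and the invariant quaternion algebra, and they depend only on the commensurability class. The commensurator of $\Gamma$ in $\PGL_2(\C)$ is $B^\times/k^\times$. In particular $\Gamma<B^\times/k^\times$.

Since $B$ splits at the complex place, the Strong Approximation Theorem says that $B^1$ is dense in the restricted product of the groups $B_\fP^1$ over all finite places. Hence $\OO^1$ is dense in $\prod_\fP\OO_\fP^1$. The closure of a subgroup of finite index of $\OO^1$ has finite index in this product, so it is open. We record the consequence.

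\begin{lemma}\label{lem:SA}
If $\Pi$ has finite index in $\OO^1$, there is a finite set of places $T$ such that $\Pi$ is dense in $\prod_{\fP\in S}\OO_\fP^1$ for every finite set $S$ of finite places disjoint from $T$.
\end{lemma}

\subsection{Hilbert symbols with a real entry}
From now on $F=k\cap\R$.

\begin{lemma}\label{lem:local}
Conditions {\rm(3)} and {\rm(4)} of Theorem~\ref{th:A} are equivalent to each other, and to the existence of $y\in B$ such that
\begin{equation}\label{eq:y}
\tr(y)=0,\qquad y^2=b\in F,\qquad b<0,\qquad k[y]\text{ is a field.}
\end{equation}
\end{lemma}

\begin{proof}
If $B\cong\hs{a}{b}$, then $b$ is a nonsquare in $k_\fP$ for every $\fP\in\Ram_f(B)$. Thus (3) implies (4).

Assume (4). If $B=M_2(k)$, then $k$ is imaginary quadratic. We choose $b\in\{-1,-2\}$ which is not a square in $k$, and take $y=\left(\begin{smallmatrix}0&b\\1&0\end{smallmatrix}\right)$. Suppose now that $B$ is a division algebra. By weak approximation there is $b\in F^\times$ that is negative at all real places of $F$ and lies in the square class given by (4) at each of the finitely many places below $\Ram_f(B)$. Then $b$ is a nonsquare at every place where $B$ ramifies, and there is at least one such place. So $k(\sqrt b)$ is a quadratic field extension, and it embeds in $B$ by \cite[Thm.~7.3.3]{MR03}. The image $y$ of $\sqrt b$ satisfies \eqref{eq:y}.

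Finally, an element $y$ as in \eqref{eq:y} anticommutes with some invertible element $x$ of trace zero. Then $B\cong\hs{x^2}{b}$, which is (3).
\end{proof}

\subsection{The tree of $\SL_2$}
The following fact is standard, and we include the short proof.

\begin{lemma}\label{lem:max}
Let $K_\fP=\SL_2(\fo_\fP)$ and $a\in\SL_2(k_\fP)\smallsetminus K_\fP$. Then $K_\fP$ and $aK_\fP a\inv$ generate $\SL_2(k_\fP)$.
\end{lemma}

\begin{proof}
The group $K_\fP$ is the stabilizer of a vertex $o$ of the Bruhat--Tits tree, and it is transitive on each sphere centered at $o$. The orbit of $o$ under $\SL_2(k_\fP)$ consists of the vertices at even distance from $o$. Let $H$ be the group generated by $K_\fP$ and $aK_\fP a\inv$. The only vertex fixed by $aK_\fP a\inv$ is $ao\neq o$, so $Ho$ contains a whole sphere of positive radius. It therefore contains two vertices at distance $2$ from each other. Translating one of them to $o$, we see that $Ho$ contains the sphere of radius $2$. By induction $Ho$ contains all vertices at even distance from $o$, and so $H=\SL_2(k_\fP)$.
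\end{proof}

\section{Half-turns in cosets of arithmetic groups}\label{sec:cosets}

In this section $\Gamma\bs\HH^3$ is arithmetic and $y\in B$ is any element satisfying \eqref{eq:y}. We write $\iota(x)=yxy\inv$. Since $y^2$ is central, $\iota$ is an automorphism of $B$ of order two.

Intersecting an order with its image under $\iota$, we obtain an order $\OO$ with $\iota(\OO)=\OO$. Put $\Delta=\OO^1$. We fix a torsion-free normal subgroup $\Pi$ of finite index in $\Delta$ such that
\[\iota(\Pi)=\Pi\quad\text{and the image of $\Pi$ in $\PGL_2(\C)$ lies in $\Gamma$.}\]
To find one, take a torsion-free subgroup of finite index in the preimage of $\Gamma$ in $\Delta$, pass to its normal core in $\Delta$, and intersect the result with its image under $\iota$. Since $-1\notin\Pi$, we may regard $\Pi$ as a subgroup of finite index of $\Gamma$. It need not be a congruence subgroup.

Let $E=F+Fy\subset B$. This is a field isomorphic to $F(\sqrt b)$, and quaternionic conjugation restricts to its nontrivial $F$-automorphism. Our goal is the following statement.

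\begin{proposition}\label{prop:key}
There is $\sigma\in E$, of norm one and infinite order, such that for every $n\ge1$ the coset $y\sigma^n\Pi$ contains a $B^1$-conjugate of $y$.
\end{proposition}

\subsection{A prime and a rotation}
Infinitely many rational primes split completely in $E$. By Lemma~\ref{lem:SA}, we can choose an odd one, $p$, such that the set $S$ of places of $k$ above $p$ has the following properties:
\begin{itemize}
\item $\OO_\fP\cong M_2(\fo_\fP)$ and $y\in\OO_\fP^\times$ for all $\fP\in S$;
\item $\Pi$ is dense in $\prod_{\fP\in S}\OO_\fP^1$.
\end{itemize}
For $\fP\in S$ we have $b=\beta^2$ with $\beta\in\fo_\fP^\times$, because $p$ splits in $E$. The idempotents $(1\pm y/\beta)/2$ lie in $\OO_\fP$. We can therefore identify $\OO_\fP$ with $M_2(\fo_\fP)$ in such a way that
\begin{equation}\label{eq:diag}
y=\begin{pmatrix}\beta&0\\0&-\beta\end{pmatrix}.
\end{equation}
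We set
\[\Lambda=\OO[1/p]^1,\qquad G=\prod_{\fP\in S}\SL_2(k_\fP),\qquad K=\prod_{\fP\in S}K_\fP.\]
Then $\iota(\Lambda)=\Lambda$. Under the diagonal embedding we have $\Lambda\cap K=\Delta$, and $\Lambda$ is dense in $G$ by strong approximation.

\begin{lemma}\label{lem:rho}
There is $\rho\in E\cap\Lambda$ such that $\rho^n\notin K_\fP$ for all $n\geq1$ and all $\fP\in S$.
\end{lemma}

\begin{proof}
Above each prime of $F$ dividing $p$, choose one of the two primes of $E$. Some positive power of the product of the chosen primes is a principal ideal $(\alpha)$. The element $\rho=\alpha/\bar\alpha$ has norm one and is a unit of $\fo_E[1/p]$, where $\fo_E$ is the ring of integers of $E$. Its valuation is nonzero at every prime of $E$ above $p$. Hence $\tr(\rho^n)=\rho^n+\rho^{-n}\in F$ has negative valuation at every prime above $p$, and $\rho^n\notin K_\fP$.

Take an integer $m\ge1$ with $m\fo_E\subset\OO$. The ring $\fo_E[1/p]/(m)$ is finite, so a positive power of $\rho$ lies in $1+m\fo_E[1/p]\subset\OO[1/p]$. We replace $\rho$ by this power.
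\end{proof}

\subsection{The arithmetic completion}
The group $\Lambda$ commensurates the residually finite group $\Delta$. So the subgroups of finite index of $\Delta$ form a basis of neighborhoods of the identity for a Hausdorff group topology on $\Lambda$. As in the study of the congruence subgroup problem (see \cite{Ser70}), we consider the completion $\hL$. It is a locally compact group that contains the profinite completion $\hD$ as a compact open subgroup.

Let $U$ be the closure of $\Pi$ in $\hL$. It is an open normal subgroup of $\hD$, and
\[U\cap\Lambda=\Pi,\qquad \hL=\Lambda U.\]
For $a\in\Lambda$, the density of $\Pi$ in $U$ gives $U=\Pi\,(U\cap aUa\inv)$. Thus $UaU=\Pi aU$, and
\begin{equation}\label{eq:descent}
\Lambda\cap UaU=\Pi a\Pi.
\end{equation}

The inclusion of $\Lambda$ in $G$ extends to a continuous homomorphism $\phi\colon\hL\to G$. The subgroup $\phi(U)$ is compact and dense in $K$, so
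\[\phi(U)=K,\qquad \phi(\hL)=\Lambda K=G,\qquad \phi\inv(K)=\Delta U=\hD.\]
The involution $\iota$ extends to an automorphism of $\hL$ that preserves $U$ and satisfies $\phi(\iota(a))=y\phi(a)y\inv$.

Put $C=\ker\phi$ and $N=C\cap U$. Both $C$ and $U$ are normal subgroups of $\hD$. Hence $N$ is a normal subgroup of finite index in $C$, and
\begin{equation}\label{eq:comm}
[U,C]\subset N.
\end{equation}
Let $W$ be the smallest normal subgroup of $\hL$ containing $N$. Since $N\subset W\subset C$, the group $C/W$ is finite.

\begin{lemma}\label{lem:double}
Let $a\in\hL$, and suppose that the $\fP$-component of $\phi(a)$ lies outside $K_\fP$ for every $\fP\in S$. Then $Wa\subset UaU$.
\end{lemma}

\begin{proof}
The groups $N$ and $aNa\inv$ are normal in $C$, so their product $J=N\cdot aNa\inv$ is a normal subgroup of $C$. By \eqref{eq:comm},
\[[U,J]\subset N\subset J\qquad\text{and}\qquad[aUa\inv,J]\subset a[U,C]a\inv\subset aNa\inv\subset J.\]
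Thus the normalizer of $J$ in $\hL$ contains $C$, $U$ and $aUa\inv$. Its image in $G$ contains $K$ and $\phi(a)K\phi(a)\inv$, so by Lemma~\ref{lem:max} it contains every factor $\SL_2(k_\fP)$. As the normalizer also contains $\ker\phi$, it is all of $\hL$. Therefore $J=W$, and $Wa=NaN\subset UaU$.
\end{proof}

\subsection{Construction of the half-turn}
The element $\rho$ commutes with $y$. We will conjugate it by an element of $U$ so that its image in $G$ is inverted by $y$. This leaves the double cosets of its powers unchanged.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\kappa\in K$ be the element whose components are all equal to $\left(\begin{smallmatrix}1&-1/2\\1&1/2\end{smallmatrix}\right)$. By \eqref{eq:diag}, at each $\fP\in S$ we have
\[\kappa\inv y\kappa=\beta\begin{pmatrix}0&-1/2\\-2&0\end{pmatrix}.\]
The element $\rho\in F+Fy$ of Lemma~\ref{lem:rho} is diagonal of determinant one, so this matrix conjugates $\rho$ to $\rho\inv$. Equivalently, $y$ conjugates $\kappa\rho\kappa\inv$ to its inverse.

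Choose $u\in U$ with $\phi(u)=\kappa$, and put
\[\tau=u\rho u\inv,\qquad\tau_1=\iota(\tau)\inv.\]
We have just seen that $\phi(\tau_1)=\phi(\tau)$. Since $C/W$ is a finite normal subgroup of $\hL/W$, there is $m\ge1$ such that $\tau^m$ centralizes it. Write $\tau_1^m=c\tau^m$ with $c\in C$. Then $\tau_1^{mi}\equiv c^i\tau^{mi}$ modulo $W$ for all $i\geq 1$. Hence $\tau_1^r\in W\tau^r$ for every positive multiple $r$ of $r_0=m\,|C/W|$. For such an $r$, Lemmas~\ref{lem:rho} and~\ref{lem:double} give
\[\iota(\tau^r)\inv\tau^r=\tau_1^r\tau^r\in W\tau^{2r}=u\,W\rho^{2r}\,u\inv\subset U\rho^{2r}U.\]

Since $\Lambda$ is dense in $\hL$, we can choose $\lambda\in\Lambda\cap\tau^rU$. As $\iota(U)=U$, the element $\iota(\lambda)\inv\lambda$ of $\Lambda$ also lies in $U\rho^{2r}U$. By \eqref{eq:descent},
\[\iota(\lambda)\inv\lambda=\gamma_1\rho^{2r}\gamma_2\qquad\text{with }\gamma_1,\gamma_2\in\Pi.\]
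For $\mu=\lambda\,\iota(\gamma_1)\in B^1$ we get $\iota(\mu)\inv\mu=\rho^{2r}\gamma_2\,\iota(\gamma_1)\in\rho^{2r}\Pi$. Since $y^2$ is central, $\iota(\mu)\inv=y\inv\mu\inv y$, and we conclude that
\[\mu\inv y\mu\in y\rho^{2r}\Pi.\]
The proposition follows with $\sigma=\rho^{2r_0}$, which has infinite order by Lemma~\ref{lem:rho}.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We keep $y$, $\Pi$ and $\sigma$ as in Section~\ref{sec:cosets}. Write $\sigma=s+ty$ with $s,t\in F\subset\R$. Since $b<0$, its eigenvalues $s\pm t\sqrt b$ are complex conjugate, and their product is $1$. Thus $\sigma$ acts on $\HH^3$ as a rotation about $A_y$. Its angle is an irrational multiple of $\pi$, because $\sigma$ has infinite order.

Fix $n\ge1$ and a conjugate $j$ of $y$ in $y\sigma^n\Pi$. Then $j$ is a half-turn with $j^2=b$. The group
\[\Pi_j=\Pi\cap j\Pi j\inv\]
has finite index in $\Pi$ and is normalized by $j$. For $h\in\Pi_j$ put $d_h=\dist(A_y,hA_j)$. When $d_h>0$, we denote by $X_h$ the common perpendicular line, oriented from $A_y$ to $hA_j$, and by $v_h$ its unit tangent vector at the point $X_h\cap A_y$.

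\begin{lemma}\label{lem:crossing}
Let $h\in\Pi_j$ with $d_h>0$. Then $X_h$ projects to a nonsimple closed geodesic of $\Gamma\bs\HH^3$ of length at most $4d_h$, and $(v_h,\sigma^{-n}v_h)$ projects to a crossing.
\end{lemma}

\begin{proof}
The half-turn about $hA_j$ is $j_h=hjh\inv$, and $j_h\in j\Pi_j\subset y\sigma^n\Pi$. Hence
\[z:=y\inv j_h=\sigma^ng\qquad\text{for some }g\in\Pi.\]
Since $y^2=j_h^2=b$, we have $\iota(z)=j_hy\inv=j_h\inv y=z\inv$. Together with $\iota(\sigma)=\sigma$, this gives
\[z^2=\iota(z)\inv z=\iota(g)\inv\sigma^{-n}\sigma^ng=\iota(g)\inv g\in\Pi.\]
Now $z$ translates along $X_h$ by $2d_h$. So $z^2$ is a loxodromic element of $\Gamma$ with axis $X_h$ and translation length $4d_h$.

Moreover, $gX_h=\sigma^{-n}zX_h=\sigma^{-n}X_h$ as oriented lines. This line passes through the point $X_h\cap A_y$, where its tangent vector is $\sigma^{-n}v_h$. As $\sigma^{-n}$ is an irrational rotation about $A_y$ and $v_h$ is orthogonal to $A_y$, we have $\sigma^{-n}v_h\neq\pm v_h$. The lemma follows from the description of crossings in Section~\ref{sec:hyp}.
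\end{proof}

\begin{lemma}\label{lem:normal}
The vectors $v_h$, for $h\in\Pi_j$ with $d_h>0$, are dense in the unit normal bundle of $A_y$.
\end{lemma}

\begin{proof}
We use the upper half-space model, with $A_y$ joining $0$ to $\infty$. A unit normal vector $v$ is tangent to the line from $-\xi$ to $\xi$ for a unique $\xi\in\C^\times$. If $hA_j$ has endpoints $\xi_1,\xi_2$ close to $\xi$, then $d_h>0$. The half-turn $\zeta\mapsto\xi_1\xi_2/\zeta$ reverses both $A_y$ and $hA_j$, so its axis is $X_h$. Thus $X_h$ has endpoints $\pm\sqrt{\xi_1\xi_2}$, and $v_h$ tends to $v$ as $\xi_1$ and $\xi_2$ tend to $\xi$.

It remains to find such elements $h$. Since $\Pi_j$ is a lattice, the pairs of fixed points of its loxodromic elements are dense in $\partial\HH^3\times\partial\HH^3$. Choose one whose attracting fixed point is close to $\xi$ and whose repelling fixed point is not an endpoint of $A_j$, and let $h$ be a high power of it.
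\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
The implication $(2)\Rightarrow(1)$ is trivial, and $(3)\Leftrightarrow(4)$ is part of Lemma~\ref{lem:local}.

The implication $(1)\Rightarrow(3)$ is the theorem of Chinburg and Reid. We give a proof for completeness. Let $M=\Gamma\bs\HH^3$, let $\gamma\in\Gamma$ be loxodromic with axis $X$, and suppose that $X$ and $gX$ are distinct and meet, with $g\in\Gamma$. Lift $\gamma$ and $g$ to $B^\times$, and put $x=2\gamma-\tr(\gamma)$ and $x'=gxg\inv$. These are the half-turns about $X$ and $gX$, and $x^2=x'^2=\delta\in k^\times$.

The matrices $x/\sqrt{-\delta}$ and $x'/\sqrt{-\delta}$ lie in the stabilizer in $\SL_2(\C)$ of the point $X\cap gX$, which is a conjugate of $\mathrm{SU}(2)$. So they can be viewed as two nonproportional pure Hamilton quaternions of norm one. Hence $xx'+x'x=2\delta\eta$ for a real number $\eta\in(-1,1)$. The left side lies in $B$, so $\eta\in k\cap\R=F$. The elements $x+x'$ and $x-x'$ anticommute, and their squares are $2\delta(1+\eta)$ and $2\delta(1-\eta)$. Using the identity $\hs{a_1}{a_2}\cong\hs{a_1}{-a_1a_2}$, we obtain
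\[B\cong\hs{2\delta(1+\eta)}{2\delta(1-\eta)}\cong\hs{2\delta(1+\eta)}{\eta^2-1}.\]

Finally, assume (3), and let $\Gamma\bs\HH^3$ be any manifold commensurable with $M$. By Lemma~\ref{lem:local} there is $y$ satisfying \eqref{eq:y}, so the preceding constructions apply to $\Gamma$. By Lemma~\ref{lem:crossing}, each line $X_h$ projects to a nonsimple closed geodesic. The lifts of finitely many closed geodesics form a locally finite family of lines, whereas the family of the $X_h$ is not locally finite by Lemma~\ref{lem:normal}. Hence infinitely many closed geodesics arise, which proves (2).
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

Let $M=\Gamma\bs\HH^3$ be arithmetic with a nonsimple closed geodesic. By Theorem~\ref{th:A} and Lemma~\ref{lem:local}, there are elements $y\in B$ satisfying \eqref{eq:y}. We treat the two assertions separately.

\begin{proof}[Proof of Theorem~\ref{th:B}\,{\rm(1)}]
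Let $v,w$ be unit vectors at a point of $\HH^3$, and let $A$ be a line through this point orthogonal to both. Condition \eqref{eq:y} is invariant under conjugation by $B^\times$, and $B^\times$ is dense in $\GL_2(\C)$ because $k$ is dense in $\C$. After moving $v$, $w$ and $A$ by an isometry arbitrarily close to the identity, we may therefore assume that $A=A_y$ for some $y$ satisfying \eqref{eq:y}.

We apply Section~\ref{sec:cosets} to this $y$. Since $\sigma$ is an irrational rotation about $A$, there is $n\ge1$ such that $\sigma^{-n}v$ is as close to $w$ as we wish. Take a conjugate $j\in y\sigma^n\Pi$ of $y$. By Lemma~\ref{lem:normal}, there is $h\in\Pi_j$ with $v_h$ as close to $v$ as we wish. The pair $(v_h,\sigma^{-n}v_h)$ is then close to $(v,w)$, and it projects to a crossing by Lemma~\ref{lem:crossing}.
\end{proof}

For the second assertion we count pairs of half-turns and bound the number of pairs that give the same geodesic. This is the method used to count reciprocal geodesics (see \cite{Sar07,ES22,PP25}).

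\begin{proof}[Proof of Theorem~\ref{th:B}\,{\rm(2)}]
Fix $y$, $\Pi$, $\sigma$ and $j$ as in Section~\ref{sec:A}, with $n=1$. Put $M'=\Pi_j\bs\HH^3$ and $m=[\Pi:\Pi_j]$.

We first check that $A_y$ and $A_j$ project to closed geodesics of $M'$. The field $k[y]$ is totally imaginary, since it embeds in $B$ and $B$ ramifies at all real places. By Dirichlet's Unit Theorem, the unit groups of $k[y]$ and $k$ have ranks $[k:\Q]-1$ and $[k:\Q]-2$. So $k[y]$ has a unit of infinite order and relative norm one. A positive power of it lies in $\OO^1$, and a further power lies in $\Pi_j$. This power fixes the endpoints of $A_y$, so it is loxodromic with axis $A_y$. The same argument applies to $j$.

Let $\mathcal P(R)$ be the set of $\Pi_j$-orbits of pairs $(A,A')\in\Pi_jA_y\times\Pi_jA_j$ with $0<\dist(A,A')\le R$. By Theorem~\ref{th:PP}, there is $c_1>0$ such that
\[|\mathcal P(R)|\ge c_1e^{2R}\qquad\text{for all large }R.\]
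Every orbit has a representative $(A_y,hA_j)$. By Lemma~\ref{lem:crossing}, its common perpendicular line projects to a nonsimple closed geodesic of $M$ of length at most $4R$. In particular it projects to a closed geodesic of the finite cover $M'$.

Fix a closed geodesic of $M'$ of length $\ell$, with a lift $X$. We bound the number of elements of $\mathcal P(R)$ that give this geodesic. They are represented by pairs $(A,A')$ of lines meeting $X$ orthogonally, taken modulo the stabilizer of $X$ in $\Pi_j$.

Each line in $\Pi_jA_y$ is the axis of a half-turn in $y\Pi$. If two of these lines meet $X$ orthogonally, the quotient of their half-turns is an element of $\Pi$ that translates along $X$ by twice the distance between their feet. If the feet coincide, this element has a fixed point and is trivial. A nontrivial element of $\Pi$ preserving $X$ has translation length at least $\ell/m$. Hence distinct lines have feet at distance at least $\ell/(2m)$, and there are at most $2m$ choices for $A$ modulo the stabilizer of $X$.

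In the same way, each line in $\Pi_jA_j$ is the axis of a half-turn in $j\Pi_j$, so the feet of those that meet $X$ orthogonally are at least $\ell/2$ apart. Given $A$, there are at most $1+4R/\ell$ choices for $A'$. Our geodesic therefore comes from at most
\[2m\,(1+4R/\ell)\]
elements of $\mathcal P(R)$.

The manifold $M'$ has $O(e^R)$ closed geodesics with $\ell\le R/2$, and their lengths are bounded away from zero. Together they account for $O(Re^R)$ elements of $\mathcal P(R)$. Every other closed geodesic accounts for at most $18m$. So, for large $R$, the set $\mathcal P(R)$ gives at least $c_1e^{2R}/(36m)$ distinct closed geodesics of $M'$. At most $[\Gamma:\Pi_j]$ of them lie above the same closed geodesic of $M$. The result follows by taking $R=L/4$.
\end{proof}

\appendix

\section{The local condition}

Let $\fp$ be a finite place of $F$. For each place $\fP\mid\fp$ of $k$, put
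\[V_\fP=\ker\bigl(F_\fp^\times/F_\fp^{\times2}\longrightarrow k_\fP^\times/k_\fP^{\times2}\bigr).\]
By Kummer theory, $|V_\fP|\le[k_\fP:F_\fp]$. Theorem~\ref{th:A} says that all closed geodesics of $M$ are simple if and only if, for some $\fp$,
\begin{equation}\label{eq:cover}
F_\fp^\times/F_\fp^{\times2}=\bigcup_{\fP\in\Ram_f(B),\ \fP\mid\fp}V_\fP.
\end{equation}

\begin{proposition}\label{prop:cases}
An arithmetic hyperbolic $3$-manifold $M$ has nonsimple closed geodesics, and so satisfies the conclusions of Theorem~\ref{th:B}, in each of the following cases:
\begin{enumerate}
\item $[k:F]\le3$;
\item the relative discriminant of $k/F$ is squarefree;
\item $M$ is commensurable with an integral homology sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:cover} holds for some $\fp$. The group $F_\fp^\times/F_\fp^{\times2}$ has at least three nontrivial elements. Hence
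\[3\le\sum_{\fP\mid\fp}\bigl([k_\fP:F_\fp]-1\bigr)\le[k:F]-1,\]
which excludes (1).

The field $F_\fp$ has at least two ramified quadratic extensions, and each of them embeds in some $k_\fP$. If they embed in different completions, two local discriminants are divisible by $\fp$. If they embed in the same completion, it has degree at least two over a ramified extension of $F_\fp$, and its discriminant is divisible by $\fp^2$ by the tower formula. In both cases $\fp^2$ divides the discriminant of $k/F$, which excludes (2).

Finally, \eqref{eq:cover} requires the existence of some $\fP\in\Ram_f(B)$. Every lattice in the commensurability class embeds in $B_\fP^\times/k_\fP^\times$, which is a prosolvable group. So it has a nontrivial finite solvable quotient and is not perfect. This well-known argument excludes (3).
\end{proof}

The Weeks manifold is arithmetic and its invariant trace field is cubic (see \cite{MR03}), so case (1) applies to all its finite covers. The next example, of the kind introduced in \cite{CR93}, shows that the bound in case (1) cannot be raised.

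\begin{proposition}\label{prop:quartic}
Let $k=\Q(\theta)$, where $\theta$ is a nonreal root of $f(x)=(x^2+1)^2-6x$. Then $k$ is a quartic field with exactly one complex place, $F=\Q$, and there is a unique place $\fP$ above $3$. If $B$ ramifies at $\fP$ and at both real places, then all closed geodesics are simple in every manifold of the commensurability class defined by $B$.
\end{proposition}

\begin{proof}
A root $\vartheta$ of $f$ over $\Q_3$ is a unit with $(\vartheta^2+1)^2=6\vartheta$. So $\vartheta^2+1$ has valuation $1/2$, and the residue of $\vartheta$ is a root of $x^2+1$, which is irreducible modulo $3$. Hence $\Q_3(\vartheta)$ has ramification index $2$ and residue field $\mathbb F_9$. It follows that $f$ is irreducible and that $\fP$ is unique.

The polynomial $f$ is strictly convex on $\R$ and $f(1)<0$, so it has exactly two real roots. Its resolvent cubic $x^3-2x^2-4x-28$ has no rational root. Thus $k$ has no quadratic subfield, and $F=\Q$.

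The residues of $-1$, $2$ and $\vartheta$ have order dividing $4$ in the cyclic group $\mathbb F_9^\times$ of order $8$. By Hensel's Lemma these three elements are squares in $k_\fP$, and then so is $3=(\vartheta^2+1)^2/(2\vartheta)$. Since $-1$ and $3$ generate $\Q_3^\times/\Q_3^{\times2}$, condition \eqref{eq:cover} holds at $3$.
\end{proof}

\end{document}
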